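\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb{R}}
\newcommand\del{\partial}
\newcommand\eps{\epsilon}
\newcommand\Bcal{\mathcal B}
\newcommand\Dcal{\mathcal D}
\newcommand\Fcal{\mathcal F}
\newcommand\Kcal{\mathcal K}
\newcommand\Ucal{\mathcal U}
\newcommand\pp{\mathfrak p}
\newcommand\qq{\mathfrak q}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Finiteness of wave fans]{Finiteness of wave fans in symmetric hyperbolic systems and nonlinear elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bounded self-similar entropy solutions of symmetric hyperbolic systems of conservation laws with real-analytic flux. We prove that each of them consists of finitely many constant states, rarefaction waves, and jumps. The number of waves is bounded in terms of the flux and the range of the solution. For a polynomial flux it is bounded in terms of the degree and the number of equations alone. We assume no strict hyperbolicity, genuine nonlinearity, smallness, or a priori regularity. The same conclusions hold for plane waves in elastodynamics with an arbitrary analytic stored energy, convex or not.

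The proof views a wave fan as a trajectory of a multivalued gradient flow, in which shocks are upward jumps between sheets. Its main ingredient is a total variation estimate valid at any subanalytic scale around a moving manifold.
\end{abstract}

\maketitle

\section{Introduction}

Solutions of Riemann problems are usually assembled from finitely many constant states, rarefaction waves, and jumps. Whether every admissible self-similar solution has this form is a different question. When wave speeds coincide, as they do in elasticity and magnetohydrodynamics, one characteristic family may contribute several waves, and the classical theory does not prevent infinitely many of them from accumulating at one speed. We show here that a single entropy inequality rules this out whenever the flux is an analytic gradient.

We study the symmetric systems
\begin{equation}\label{sym}
\del_t u+\del_x D\psi(u)=0,\qquad
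\del_t\tfrac12|u|^2+\del_x\big(u\cdot D\psi(u)-\psi(u)\big)\le0,
\end{equation}
and the equations of plane waves in a hyperelastic medium,
\begin{equation}\label{elast}
\begin{gathered}
\del_t w-\del_x v=0,\qquad \del_t v-\del_x D\psi(w)=0,\\
\del_t\big(\tfrac12|v|^2+\psi(w)\big)-\del_x\big(v\cdot D\psi(w)\big)\le0 .
\end{gathered}
\end{equation}
Here $u,v,w\in\RR^N$, the function $\psi$ is real-analytic, and $D\psi$ is its gradient. A {\sl wave fan} is a bounded measurable solution that depends only on $x/t$. For both systems we prove:
\begin{enumerate}
\item that every wave fan is piecewise analytic, with {\sl finitely many} waves, and
\item that the number of waves is {\sl uniformly} bounded over all fans with values in a given compact set. In particular these fans satisfy
\begin{equation}\label{TV}
TV(u)\le C\operatorname{osc}(u).
\end{equation}
\end{enumerate}

The paper is organized as follows. Section~2 states the theorem for \eqref{sym} and sets up its proof. Section~3 contains the main estimate, which bounds the variation of the rescaled deviation of $\xi u-D\psi(u)$, $\xi=x/t$, from a moving subanalytic manifold. In Section~4 we apply it to manifolds of increasing dimension and conclude. Section~5 treats \eqref{elast}, including the hyperbolic-elliptic regime. It also shows that, for polynomial $\psi$, the bound depends on neither the amplitude nor the coefficients.

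The results allow umbilic points of any multiplicity, any degeneracy of the characteristic fields, and nonclassical shocks. They do not cover general systems with a non-quadratic convex entropy, such as the full Euler equations, and the bounds are not explicit.

For strictly hyperbolic systems and small data, wave fans were constructed by Lax \cite{Lax} and Liu \cite{Liu}, and by Tzavaras \cite{Tz} through the viscosity method of Dafermos \cite{Daf73}. Less is known about an arbitrary fan. Dafermos \cite{Daf08} showed that, for strictly hyperbolic and genuinely nonlinear systems, a fan of bounded variation and small oscillation has no Cantor part. Elling and Roberts \cite{ER1,ER2} determined the structure of bounded entropy fans of small oscillation, when the eigenvalues have constant multiplicity and each field is genuinely nonlinear or linearly degenerate. The closest work is that of Plohr, Schecter, and Marchesin \cite{PSM}, who ask when a bounded fan consists of rarefactions, jumps, and constants. For strictly hyperbolic systems, and with no admissibility condition, they obtain a finite pattern under the hypothesis that there are finitely many discontinuities. Here that finiteness is a conclusion. Near umbilic points, the earlier results known to us concern particular models, as in \cite{SSMP}, or take a finite pattern as their starting point, as in \cite{SMP}.

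Our proof borrows two ideas from the theory of analytic gradient flows. One is Kurdyka's use of a curve of minimal slope to bound lengths \cite{Kur}. The other is the correction of the potential by a radial term, in the spirit of Kurdyka, Mostowski, and Parusi\'nski \cite{KMP}. Proofs that gradient trajectories do not oscillate have recently been given in \cite{NO1,NO2}. Those theorems concern single-valued potentials, and we do not use them. In our problem the potential is multivalued and depends on $\xi$, and the trajectory may run along its singular set or jump between its sheets.

\section{Symmetric systems with analytic flux}

We let $\psi$ depend on a parameter $\pi$, which is usually omitted from the notation. Set
$$
g(\xi,u)=\xi u-D\psi(u),\qquad h(\xi,u)=\tfrac12\xi|u|^2-u\cdot D\psi(u)+\psi(u).
$$
For fixed $\pi$ these functions satisfy
\begin{equation}\label{contact}
dh=u\cdot dg-\tfrac12|u|^2\,d\xi .
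\end{equation}
For a bounded measurable function $u=u(\xi)$, the conditions \eqref{sym} read
\begin{equation}\label{ode}
g'=u,\qquad h'\ge\tfrac12|u|^2
\end{equation}
in the sense of distributions. We then call $u$ an {\sl entropy solution}. We always use the Lipschitz representative of $g$, and the right-continuous, nondecreasing representative of $h$.

We say that $u$ is {\sl simple} on an open interval if it agrees there almost everywhere with an analytic function whose components are monotone, and whose derivative vanishes either identically or nowhere. In the second case $D^2\psi(u)u'=\xi u'$, so $u$ is a rarefaction wave.

\begin{theorem}[Finite number of waves]\label{main}
Let $\Pi\subset\RR^p$ and $\Kcal\subset\RR^N$ be compact, and let $\psi(\pi,u)$ be real-analytic near $\Pi\times\Kcal$. There is an integer $M$ with the following property. If $\pi\in\Pi$, $J$ is an open interval, and $u:J\to\Kcal$ is an entropy solution for $\psi(\pi,\cdot)$, then at most $M$ points divide $J$ into intervals on each of which $u$ is simple.
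\end{theorem}

Each component of $u$ thus has at most $M$ jumps and $M+1$ monotone pieces, which gives \eqref{TV}. The proof begins with three preparatory steps and is completed in Section~4.

\medskip
\noindent{\it Step 1. Localization.}
Suppose the theorem is false. Then there are parameters $\pi_n$ and entropy solutions $u_n:J_n\to\Kcal$ for which $n$ points do not suffice. Let $T$ be the disjoint union of the $J_n$, and regard $\xi,\pi,u,g,h$ as functions on $T$.

Let $\Bcal$ be the Boolean algebra of those subsets of $T$ whose trace on $J_n$ has a number of components bounded independently of $n$. Call such a set {\sl elementary} if each trace is the union of a bounded number of points and of intervals on which $u_n$ is simple. The elementary sets form an ideal of $\Bcal$ that does not contain $T$. We fix an ultrafilter $\Ucal$ of $\Bcal$ containing no elementary set. We shall reach a contradiction by finding an elementary member of $\Ucal$.

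A property holds {\sl eventually} if it holds on a member of $\Ucal$. Limits, upper limits, and lower limits of functions on $T$ are taken along $\Ucal$. Since $\Ucal$ is an ultrafilter, we have the following {\sl cutting principle}. Suppose that a member of $\Ucal$ can be cut into intervals, boundedly many in each $J_n$, and that on each interval one of finitely many given properties holds. Then one of these properties holds eventually.

For example, a bounded integer-valued function that is monotone on the intervals of a member is eventually constant. If $\phi$ is continuous and $\liminf\phi<\alpha<\beta<\limsup\phi$, then the number of crossings of $[\alpha,\beta]$ by $\phi$ on the intervals of any member is unbounded. Hence a bounded continuous function converges if its variation on the intervals of a member is uniformly bounded.

\medskip
\noindent{\it Step 2. Subanalytic tools.}
We may take $\Pi$ and $\Kcal$ to be finite unions of closed boxes. By {\sl definable} we mean globally subanalytic. We use freely analytic cell decomposition, the monotonicity theorem, uniform finiteness, definable choice, and the basic properties of dimension \cite{vdD,vdDM}. A {\sl thin} set is a closed definable set with empty interior.

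Our variables will be $b=(\xi,\pi,a)$ with $a\in\RR^k$, $k\ge0$, and $\nabla$ denotes the gradient in $a$ only. For a thin set $Y$, let $d_Y(b)\in[0,\infty]$ be the distance from $a$ to the slice $Y_{\xi,\pi}$. We need two further facts.

\smallskip
(A) {\sl For each definable function $F(b)$ there are a thin set $Y$ and a constant $C$ such that, outside $Y$, $F$ is analytic and $|\nabla F|\le C|F|/d_Y$.}

This follows from the preparation theorem \cite{Par,LR}. On each open cell of a suitable decomposition, that theorem gives $F=A\,|a_i-\vartheta|^\kappa E$. Here $\kappa$ is rational, and $A,\vartheta$ are definable functions of the variables other than $a_i$. The factor $E$ is an analytic function of finitely many bounded terms of the form $A'|a_i-\vartheta|^{\kappa'}$, with no zero on the closure of their range. Hence $|a_i-\vartheta|\,|\del_{a_i}F|\le C|F|$. We let $Y$ contain the cell boundaries and the graphs of the functions $\vartheta$, for every $i$.

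\smallskip
(B) {\sl Let $\lambda(b,\tau)$ be bounded, definable, and Lipschitz in $\tau\in\RR$ for each $b$. Then $\lambda$ is locally Lipschitz in $(b,\tau)$ for $b$ outside a thin set.}

Indeed, outside a thin set the Lipschitz constant in $\tau$ is continuous in $b$, and $\lambda$ is analytic between finitely many analytic graphs $\tau=\tau_i(b)$. By Puiseux's theorem with parameters \cite{Paw}, there is an integer $n$ such that $\lambda(b,\tau_i(b)\pm s^n)$ extends analytically across $s=0$, for $b$ outside a thin set. So $\del_b\lambda$ is locally bounded.

\smallskip
A {\sl generic type} $\pp$ is an ultrafilter of definable subsets of $b$-space whose members all have nonempty interior. ``Near $\pp$'' means ``on an open member of $\pp$''. Definable functions, identified when they agree near $\pp$, form an ordered field $K$. Its elements are analytic near $\pp$ and have limits in $[-\infty,\infty]$ along $\pp$. The word ``bounded'' and the symbols $O$, $o$ have their usual meaning near $\pp$.

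A {\sl section} of a definable family of sets $\Fcal_b$ is a definable map $b\mapsto P(b)\in\Fcal_b$, defined near $\pp$. A family with no section is empty near $\pp$. If $\Phi$ is a definable function on the family, $\Phi_P\in K$ denotes its value along $P$. For definable $\Phi,\Psi\ge0$, definable choice gives two {\sl selection principles}.

\smallskip
(S1) {\sl If the sets $\Fcal_b$ are nonempty and $\Phi$ is bounded on each of them, then some section satisfies $2\Phi_P\ge\sup_{\Fcal_b}\Phi$.}

(S2) {\sl If $\Phi_P=O(\Psi_P)$ for every section, then $\Phi\le C\Psi$ on $\Fcal_b$ near $\pp$, for one real constant $C$.}

\smallskip
\noindent For (S2), note that otherwise we could choose a section along which either $\Psi=0<\Phi$ or $\Phi/\Psi\to\infty$.

\medskip
\noindent{\it Step 3. Generic parameters.}
Choose an analytic cell of least dimension that eventually contains $\pi$, and parametrize it by an open cell. After this change of parameter, $\pi$ ranges in an open set, on which $\psi$ is still analytic and definable, and $\pi$ eventually avoids every thin set.

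The pair $(\xi,\pi)$ also eventually avoids every thin set $Y$. Indeed, for $\pi$ outside a thin set, the slice $Y_\pi$ has a bounded number of points, and a set with a bounded number of points in each $J_n$ is elementary.

\section{Variation estimates near a moving manifold}

In this section $\pp$ is any generic type in the variables $b=(\xi,\pi,a)$, with $\pi$ in the open set above. Latin indices refer to $a_1,\dots,a_k$ and are summed when repeated. Greek indices may also take the value $0$, which refers to $\xi$.

Given $\Theta\in K^N$ and $0<\rho\in K$, we denote their partial derivatives by subscripts and set $m_{\alpha\beta}=\Theta_\alpha\cdot\Theta_\beta+\rho_\alpha\rho_\beta$. We call $(\Theta,\rho)$ a {\sl chart} if
\begin{equation}\label{chart}
\begin{gathered}
\nabla\Theta,\ \nabla\rho,\ (m_{ij})^{-1}\ \text{ are bounded},\\
\rho\nabla F=O(F)\ \text{ for every }F\in K .
\end{gathered}
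\end{equation}
Applying the last condition to $F-\lim F$, we obtain
\begin{equation}\label{small}
\rho\nabla F=o(1)\quad\text{for every bounded }F\in K .
\end{equation}

One may think of $\Theta$ as a moving manifold and of $\rho$ as the radius of a tube around it. Define
\begin{equation}\label{defs}
G=\frac{g-\Theta}{\rho},\qquad
C_\alpha(b,G)=\Theta_\alpha\cdot G+\tfrac12\big(|G|^2-1\big)\rho_\alpha,\qquad
e=h-\rho\,C_0 .
\end{equation}
We use the compact fibers
$$
\Fcal_b=\big\{u\in\Kcal:\ |G|\le2,\ C_1=\dots=C_k=0\big\}.
$$
The constraints $C_i=0$ cut the tube along spheres or planes. They are chosen so that the motion of $G$ is of gradient type, however fast $a$ moves.

A {\sl lifted solution over $U$} is an entropy solution on an interval, together with a locally Lipschitz function $a(\xi)$, such that $b(\xi)\in U$ everywhere and $u(\xi)\in\Fcal_{b(\xi)}$ almost everywhere. Along it, $G$ is locally Lipschitz, and $e$ is the sum of a locally Lipschitz function and a nondecreasing one.

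\begin{theorem}[Variation estimate in a chart]\label{key}
For each chart there exist an open set $U\in\pp$, elements $c_1<\dots<c_q$ of $K$, vectors $\zeta_0,\dots,\zeta_q\in K^k$, and bounded definable functions $\lambda_0,\dots,\lambda_q$ of $(b,\tau)$, nondecreasing in $\tau$, with the following properties. Along any lifted solution over $U$, the {\rm index} $\#\{i:c_i(b)\le e\}$ is nondecreasing. If it equals $j$ on $[\xi_1,\xi_2]$, then
\begin{equation}\label{var}
\int_{\xi_1}^{\xi_2}\Big(|G'|+\frac{|a'-\zeta_j(b)|}{\rho(b)}\Big)\,d\xi\le\lambda_j(b,e)\Big|_{\xi_1}^{\xi_2}.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that the fibers are nonempty. We shrink $U$ finitely many times without further mention.

\medskip
\noindent{\it Step 1. Equations of motion.}
The gradient of $C_\alpha$ in $G$ is $n_\alpha=\Theta_\alpha+\rho_\alpha G$. With the derivatives of $C_\alpha$ taken at fixed $G$, we have
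\begin{equation}\label{ident}
\begin{gathered}
n_\alpha\cdot n_\beta=m_{\alpha\beta}+\rho_\alpha C_\beta+\rho_\beta C_\alpha,\qquad
\del_\alpha C_\beta=\del_\beta C_\alpha,\\
dg=n_0\,d\xi+n_i\,da_i+\rho\,dG .
\end{gathered}
\end{equation}
On $\Fcal_b$ we thus have $n_i\cdot n_j=m_{ij}$, and there is a unique decomposition
$$
u=n_0+z_in_i+\rho W,\qquad W\cdot n_i=0 .
$$

Along a lifted solution, $g'=u$ gives $\rho(G'-W)=(z_i-a_i')n_i$. We multiply by $n_j$ and use the derivative of the constraint $C_j=0$. This shows that $a'=V$, where $V$ solves
$$
m_{ij}(V_i-z_i)=\rho\,XC_j,\qquad X:=\del_\xi+V\cdot\nabla .
$$
By \eqref{small} we have $\rho\nabla C_j=o(1)$. So this linear system defines $V$ as a continuous definable function of $(b,u)$. Setting $\nu=|X\nabla\Theta|+|X\nabla\rho|$, we find
\begin{equation}\label{kin}
|V-z|\le C\rho\nu,\qquad |G'|\le|W|+C\nu,\qquad W\cdot G'=|W|^2 .
\end{equation}

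Next, \eqref{contact}, \eqref{ident}, and the relations $dC_i=0$ give, for fixed $\pi$,
\begin{equation}\label{de}
de=\rho^2W\cdot dG+p_0\,d\xi+p_j\,da_j .
\end{equation}
The coefficients $p_\alpha$ are continuous and definable, and for $j\ge1$
\begin{equation}\label{pj}
\begin{aligned}
p_j&=u\cdot n_j-\rho_jC_0-\rho\,(\del_jC_0+z_i\del_jC_i)\\
&=m_{0j}+m_{ij}z_i-\rho\,(\del_\xi+z\cdot\nabla)C_j
=m_{0j}+m_{ij}V_i+O(\rho\nu).
\end{aligned}
\end{equation}
Since \eqref{ode} implies $h'\ge u\cdot g'-\frac12|u|^2$, the same computation along a lifted solution gives
\begin{equation}\label{Gamma}
e'\ge\Gamma:=\rho^2|W|^2+p_0+p_jV_j .
\end{equation}

Let $P$ be a section, and let $X_P=\del_\xi+V_P\cdot\nabla$. Evaluating \eqref{de} along $P$, we obtain
\begin{equation}\label{sec}
\Gamma_P=X_Pe_P+\rho^2\big(|W_P|^2-W_P\cdot X_PG_P\big),
\end{equation}
and also $p_j=\del_je_P+O(\rho|W_P|)$. We subtract the latter relations for two sections $P,Q$ and use \eqref{pj}, in which $m_{0j}$ cancels. By \eqref{chart}, $\nabla(e_P-e_Q)=O(|e_P-e_Q|/\rho)$. By \eqref{small}, $\rho|\nu_P-\nu_Q|\le o(1)|V_P-V_Q|$. Therefore
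\begin{equation}\label{two}
|V_P-V_Q|\le C\,\frac{|e_P-e_Q|}{\rho}+C\rho\,\big(|W_P|+|W_Q|+\nu_Q\big).
\end{equation}
By (S2), this holds with one constant for all pairs of points of $\Fcal_b$.

\medskip
\noindent{\it Step 2. A curve of minimal speed.}
For $\tau\in e(\Fcal_b)$, let $\omega(b,\tau)$ be the minimum of $|W|$ on $\Fcal_b\cap\{e=\tau\}$, and choose a definable minimizer $R(b,\tau)$. There are $\tau_1<\dots<\tau_n$ in $K$ such that $e(\Fcal_b)$ consists of some of these points and some of the intervals between them. We arrange that, on each of these intervals, $R$ is analytic in $(b,\tau)$, and $\omega$ and the components $G_l(R)$ are monotone in $\tau$. There, \eqref{de} at fixed $b$ gives $1=\rho^2W\cdot\del_\tau G(R)$.

Let $\Lambda(b,\tau)$ be continuous in $\tau$ and zero for $\tau\le\tau_1$, with $\Lambda_\tau=\sum_l|\del_\tau G_l(R)|$ on these intervals and $\Lambda_\tau=0$ elsewhere. By monotonicity of the $G_l(R)$, the function $\Lambda$ is definable and bounded. We have $\rho^2\omega\Lambda_\tau\ge1$ on the intervals, and hence
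\begin{equation}\label{KL}
\rho^2\,|W|\,\Lambda_\tau(b,e)\ge1\quad\text{on }\Fcal_b,\text{ wherever }e\notin\{\tau_1,\dots,\tau_n\}.
\end{equation}

Let $Q_1,Q_2,\dots$ be the finite list of sections made of the minimizers on the levels $\tau_i$ and of the limits of $R$ at the ends of the intervals. Set $\sigma_j(\tau)=|\tau-e_{Q_j}|+\rho^2|W_{Q_j}|$. On each interval we integrate $1\le\rho^2\omega\Lambda_\tau$ from the end where $\omega$ is smaller. This gives
\begin{equation}\label{sard}
\min_j\sigma_j(e)\le C\rho^2|W|\quad\text{on }\Fcal_b .
\end{equation}

\medskip
\noindent{\it Step 3. Levels that can only be crossed upward.}
For $\zeta\in K^k$ set $\Dcal_\zeta=\del_\xi+\zeta\cdot\nabla$ and
$$
I_\zeta=\big\{\mu\in K:\ |\mu|\le\Dcal_\zeta F\text{ for some bounded }F\in K\big\}.
$$
This is a real vector space. It contains $\Dcal_\zeta F$ for every bounded $F$, and in particular it contains positive elements. Moreover,
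\begin{equation}\label{ideal}
|\zeta'-\zeta|\in\rho I_\zeta\quad\Longrightarrow\quad I_{\zeta'}=I_\zeta .
\end{equation}
Indeed, suppose $|\zeta'-\zeta|=\rho\mu$ with $\mu\le\Dcal_\zeta F_0$. By \eqref{small}, $|\Dcal_{\zeta'}F-\Dcal_\zeta F|\le\mu/2$ for every bounded $F$. In particular $\mu\le2\Dcal_{\zeta'}F_0$, and both inclusions follow.

Let $S$ be a closed interval with ends in $K\cup\{\pm\infty\}$. We say that $\zeta$ {\sl controls} $S$ if, for some $\mu_0\in I_\zeta$ with $\mu_0\ge0$,
\begin{equation}\label{control}
|V-\zeta|\le\rho\,(C|W|+\mu_0)\quad\text{on }\{e\in S\}.
\end{equation}
In that case every bounded $F\in K$ satisfies
\begin{equation}\label{XF}
|XF-\Dcal_\zeta F|\le o(1)\,(|W|+\mu_0)\quad\text{on }\{e\in S\}.
\end{equation}

Call a section $P$ {\sl slow} if $|W_P|\le\sum_l|X_PF_l|$ for finitely many bounded $F_l\in K$. If $P$ is slow and $e_P\in S$, then \eqref{XF} gives $|W_P|\in I_\zeta$. Hence $|V_P-\zeta|\in\rho I_\zeta$ and $I_{V_P}=I_\zeta$. Note also that, by \eqref{sec}, for any $c\in K$,
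\begin{equation}\label{slow}
\text{every section of }\{e=c,\ \Gamma\le Xc\}\text{ is slow.}
\end{equation}

Divide the $\tau$-axis into finitely many closed intervals, on each of which one function $\sigma_j$ is the smallest. By \eqref{two} and \eqref{sard}, such an interval is controlled by $V_{Q_j}$.

Let $c$ be the common end of two adjacent intervals, controlled by $\zeta$ and $\zeta'$. If the set in \eqref{slow} has a section $P$, then $I_\zeta=I_{V_P}=I_{\zeta'}$ and $|\zeta-\zeta'|\in\rho I_\zeta$. So $\zeta$ controls the union of the two intervals, and we merge them. After all such mergers we are left with intervals $S_0,\dots,S_q$, controlled by $\zeta_0,\dots,\zeta_q$ and separated by points $c_1<\dots<c_q$, such that $\Gamma>Xc_i$ on $\{e=c_i\}$.

Consider a lifted solution on a compact interval, and set $\phi=e-c_i(b)$. By compactness of the fibers and \eqref{Gamma}, there is $\delta>0$ such that $\phi'>0$ almost everywhere on $\{|\phi|<\delta\}$. The function $\max(-\delta,\min(\phi,0))$ is the sum of a Lipschitz function and a nondecreasing one, and its derivative is almost everywhere nonnegative. It is therefore nondecreasing, and so is the index.

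\medskip
\noindent{\it Step 4. A Lyapunov function between two levels.}
Fix $S=S_j$, $\zeta=\zeta_j$, and $I=I_\zeta$, and restrict all fibers to $\{e\in S\}$. For a definable function $\lambda(b,\tau)$ that is analytic off the graphs $\tau=\tau_i$, write $\dot\lambda=X\lambda+\lambda_\tau\Gamma$, evaluated at $\tau=e$. For a section with $e_P\ne\tau_i$ for all $i$, set $\lambda_P=\lambda(b,e_P)$. Then \eqref{sec} gives
\begin{equation}\label{dot}
\dot\lambda=X_P\lambda_P+\lambda_\tau\rho^2\big(|W_P|^2-W_P\cdot X_PG_P\big).
\end{equation}

Take first $\lambda=\Lambda$. By \eqref{KL} and \eqref{dot}, a section on which $\dot\Lambda<\frac12\Lambda_\tau\rho^2|W|^2$ satisfies $\frac12|W_P|\le|X_P\Lambda_P|+|X_PG_P|$, so it is slow. By (S1) there is a positive $\mu\in I$ such that
\begin{equation}\label{fast}
|W|>\mu\quad\Longrightarrow\quad\dot\Lambda\ge\tfrac12\Lambda_\tau\rho^2|W|^2 .
\end{equation}

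Now define $\lambda$, continuous in $\tau$ and zero for $\tau\le\tau_1$, by
$$
\lambda_\tau=\min\big(\Lambda_\tau,\ 1/(\rho^2\mu)\big).
$$
We add points to the list $\tau_i$ so that, on each interval, the minimum is given by one expression. This shows that $\lambda$ is definable. It is bounded by $\Lambda$, and it is locally Lipschitz by (B).

Let $P$ be a section that avoids the levels $\tau_i$. If $|W_P|>\mu$, then $\lambda_\tau\rho^2|W_P|\ge1$, and \eqref{dot} and \eqref{fast} give
$$
\dot\lambda=X_P\lambda_P+\frac{\lambda_\tau}{\Lambda_\tau}\big(\dot\Lambda-X_P\Lambda_P\big)
\ge\tfrac12|W_P|-|X_P\lambda_P|-|X_P\Lambda_P| .
$$
If $|W_P|\le\mu$, then $\lambda_\tau\rho^2|W_P|\le1$, and
$$
\dot\lambda\ge-|X_P\lambda_P|-|X_PG_P| .
$$
In both cases \eqref{XF} shows that the positive part of $\frac14|W|-\dot\lambda$ belongs to $I$ along $P$. This function is bounded on each fiber. So (S1) provides $\mu_1\in I$ with $\dot\lambda\ge\frac14|W|-\mu_1$ off the levels $\tau_i$.

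After enlarging $\mu_1$ within $I$, we claim that every lifted solution with $e\in S$ satisfies
\begin{equation}\label{lyap}
\frac{d}{d\xi}\lambda(b,e)\ge\tfrac14|W|-\mu_1\quad\text{almost everywhere.}
\end{equation}
Off the levels $\tau_i$, this follows from \eqref{Gamma}. Almost everywhere on $\{e=\tau_i(b)\}$ we have $X\tau_i=e'\ge\Gamma$. There $|W|$ is bounded by an element of $I$, by \eqref{slow} and (S1). The left side of \eqref{lyap} then equals $X$ applied to the bounded function $\lambda(b,\tau_i(b))$, so \eqref{XF} proves the claim. Locally, $\lambda(b,e)$ is the sum of a Lipschitz function and a nondecreasing one, so \eqref{lyap} can be integrated.

Finally, enlarge $\mu_1$ so that $\mu_1\ge\mu_0+|\Dcal_\zeta\nabla\Theta|+|\Dcal_\zeta\nabla\rho|$, and choose a bounded $F$ with $\Dcal_\zeta F\ge2\mu_1$. By \eqref{XF} and \eqref{lyap},
$$
\frac{d}{d\xi}\big(\lambda(b,e)+F(b)\big)\ge\tfrac18|W|+\tfrac12\mu_1 .
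$$
By \eqref{kin}, \eqref{control}, and \eqref{XF}, the integrand in \eqref{var} is at most $C(|W|+\mu_1)$. We take for $\lambda_j$ a large multiple of $\lambda+F$.
\end{proof}

\section{Non-oscillation of wave fans}

We return to the ultrafilter $\Ucal$ of Section~2. After a permutation of the components of $g$, write $g=(a,y)\in\RR^k\times\RR^{N-k}$, and regard $b=(\xi,\pi,a)$ as a function on $T$.

Suppose that $b$ eventually avoids every thin set. Since $b$ is continuous, the cutting principle shows that it is eventually inside or eventually outside any given definable set. It therefore determines a generic type $\pp$. We call a function $\delta\ge0$ on $T$ {\sl negligible} if $\delta/d_Y(b)\to0$ for every thin $Y$. Fact (A) has the following consequences.
\begin{itemize}
\item If $\tilde b=(\xi,\pi,\tilde a)$ with $|\tilde a-a|$ negligible, then $\tilde b$ lies eventually in each member of $\pp$, and $F(\tilde b)/F(b)\to1$ for every nonzero $F\in K$.
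\item If $\rho\in K$ and $|\rho(b)|$ is negligible, then $\rho\nabla F=o(F)$ for every $F\in K$. In particular $\nabla\rho=o(1)$.
\end{itemize}

A {\sl center} is an element $\theta\in K^{N-k}$ such that $\nabla\theta$ is bounded and $|y-\theta(b)|$ is negligible. A {\sl frame of rank $k$} is a splitting $g=(a,y)$ for which $b$ eventually avoids every thin set and a center exists. By Step~3 of Section~2, there is a frame of rank $0$. In that frame $d_Y=\infty$ eventually, so every function is negligible.

\begin{theorem}[Non-oscillation]\label{nonosc}
A frame of maximal rank has a center $\theta$ such that $y=\theta(b)$ eventually.
\end{theorem}

\begin{proof}
Suppose that no center has this property; in particular $k<N$. In Steps~1--4 we fix a center $\theta$ and set $\Theta(b)=(a,\theta(b))$. We show that
\begin{equation}\label{asym}
\frac{y-\theta(b)}{\rho_\theta(b)}\ \text{ has a finite nonzero limit, for some positive }\rho_\theta\in K .
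\end{equation}
Step~5 then derives a contradiction.

\medskip
\noindent{\it Step 1. Lifting the solution.}
Let $\rho\in K$ be positive and negligible. Then $(\Theta,\rho)$ is a chart. Its constraints at a point $\tilde b=(\xi,\pi,\tilde a)$ read
\begin{equation}\label{lift}
\Theta_i\cdot(g-\Theta)+\tfrac12\big(|g-\Theta|^2-\rho^2\big)\del_i\log\rho=0,\qquad 1\le i\le k .
\end{equation}
For $k\ge1$, apply (A) to $\nabla\theta$, $\rho$, and $\nabla\log\rho$, with a set $Y$ large enough that $d_Y$ is finite. Fix a small real $\delta>0$. Eventually, on the ball $|\tilde a-a|\le\delta\,d_Y(b)$, the Jacobian of \eqref{lift} in $\tilde a$ is within $C\delta$ of the invertible constant matrix $-\lim(\Theta_i\cdot\Theta_j)$. At $\tilde a=a$ the left side of \eqref{lift} is $O(|y-\theta|+\rho)$, which is negligible.

By the contraction principle, \eqref{lift} has a unique solution in this ball, and $|\tilde a-a|=O(|y-\theta|+\rho)$. By the implicit function theorem, $\tilde a$ is locally Lipschitz in $\xi$.

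In the same way, the equations $\Theta_i\cdot(g-\Theta)=0$ define a locally Lipschitz point $\bar b=(\xi,\pi,\bar a)$ with $|\bar a-a|=O(|y-\theta|)$. Set
$$
r=|g-\Theta(\bar b)| .
$$
Since $\nabla\theta$ is bounded, $r$ is comparable to $|y-\theta(b)|$. Whenever $r$ is compared with an element of $K$, that element is evaluated at $\bar b$.

Where $r\le\rho$, the second term in \eqref{lift} is $o(\rho)$, so $\tilde a-\bar a=o(\rho)$. Thus, on intervals where $r\le\rho$, the pair $(u,\tilde a)$ is eventually a lifted solution with
\begin{equation}\label{Gr}
|G|=r/\rho+o(1).
\end{equation}
At points where $r=\rho$, uniqueness gives $\tilde b=\bar b$. At those points
\begin{equation}\label{match}
|G|=1,\qquad e=h-\Theta_0(\bar b)\cdot\big(g-\Theta(\bar b)\big).
\end{equation}

\medskip
\noindent{\it Step 2. The case of a definable scale.}
Assume that $0<\limsup r/\rho<\infty$ for some positive $\rho\in K$. Each ratio $\rho/d_Y$ has a limit, and this limit must be $0$. So $\rho$ is negligible. After multiplying $\rho$ by a constant, we have $r\le\rho$ eventually.

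By Theorem~\ref{key}, $G=(G_a,G_y)$ has uniformly bounded variation on the intervals of a member of $\Ucal$, so it converges. Since
\begin{equation}\label{conv}
\big(y-\theta(b)\big)/\rho=G_y-(\nabla\theta)\,G_a+o(1),
\end{equation}
the left side converges too. Its limit is nonzero because $\limsup r/\rho>0$. This is \eqref{asym}.

\medskip
\noindent{\it Step 3. Without a definable scale, $r$ does not oscillate.}
In the remaining case, each positive $\rho\in K$ is either {\sl upper}, meaning $r/\rho\to0$, or {\sl lower}, meaning $\limsup r/\rho=\infty$. Both classes are stable under multiplication by positive reals. Upper elements exist, since $r=O(1+|\xi|+|\theta|)$. Lower elements are negligible.

Treat $r$ also as a new variable, and consider the sets
\begin{equation}\label{annulus}
\big\{(b,r):\ b\in U,\ \rho_-(b)<r<\rho_+(b)\big\},
\end{equation}
where $U\in\pp$, $\rho_+$ is upper, and $\rho_-$ is lower or zero. By cell decomposition they generate a generic type $\qq$. For every thin set $Y'$ in the variables $(b,r)$,
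\begin{equation}\label{far}
\dist\big((a,r),Y'_{\xi,\pi}\big)\ge r/2\quad\text{near }\qq .
\end{equation}
Indeed, near $\pp$ the set $Y'$ is a finite union of graphs $r=\phi_i(b)$. Near $\qq$, each $\phi_i$ is at most $r/8$ or at least $8r$. Every finite $d_Y$ is upper. So near $\qq$ this description of $Y'$ holds over the ball of radius $r$ around $a$, and by (A) each $\phi_i$ changes on that ball by a factor of at most $2$.

By \eqref{far} and (A), the pair $(\Theta,r)$ is a chart for $\qq$, with $(a,r)$ in the role of $a$. We call it the {\sl outer chart}. Its constraints are $\Theta_i\cdot G=0$ and $|G|=1$. The solution is lifted by $(\bar a,r)$, and its function $e$ is the one in \eqref{match}. Theorem~\ref{key} provides a region of the form \eqref{annulus}, levels $c_1,\dots,c_q$, and vectors $\zeta_j$. We claim:
\begin{equation}\label{claim}
(\bar b,r)\text{ lies eventually in each member of }\qq .
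\end{equation}

{\it Case 1: lower elements exist.} If \eqref{claim} fails, there is a lower element $\rho>\rho_-$ with $\liminf r/\rho<1$. Set $A_j=\Dcal_{\zeta_j}\log(r/\rho)$, a definable function of $(b,r)$. We have $r\nabla\log\rho\to0$. So \eqref{var} gives a constant $B$ such that, eventually,
\begin{equation}\label{radial}
\int\big|(\log(r/\rho))'-A_j\big|\,d\xi\le B
\end{equation}
over any interval on which $r\ge\rho$ and the outer index equals $j$.

The sign of $A_j(b,s\rho(b))$ changes at finitely many points $s\in K$. Choose a real $\ell\ge4$ larger than all the bounded ones, for every $j$, and set $\ell'=\ell\exp(B+1)$. Near $\pp$, each $A_j$ has constant sign on the band $\ell\le r/\rho\le\ell'$. By \eqref{radial}, a solution whose index remains equal to $j$ cannot cross this band in both directions.

Consider intervals with $r=\ell\rho$ at both ends and nowhere inside. Call such an interval an {\sl excursion} if $r$ reaches $\ell'\rho$ on it, and a {\sl dip} if $r$ reaches $\rho$. We have just shown that the outer index strictly increases across each excursion.

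We now show that, eventually, it cannot decrease across a dip. We use the {\sl inner chart} $(\Theta,\ell\rho)$, and denote by $\hat\lambda_j$ the functions that Theorem~\ref{key} provides for it. Set $\hat c_i(b)=c_i(b,\ell\rho(b))$. Near $\pp$, the position of each $\hat c_i$ among the inner levels is fixed, and each of the bounded functions $\hat\lambda_j(b,\hat c_i(b))$ oscillates by less than $1/2$. At the ends of a dip, the two charts have the same point $\bar b$ and the same value of $e$, by \eqref{match}.

If the outer index decreased across a dip, then for some $i$ we would have $e\ge\hat c_i$ at the left end and $e<\hat c_i$ at the right end. The inner index, being nondecreasing, would then have a constant value $j$ on the dip. By \eqref{var} and the monotonicity of $\hat\lambda_j$,
$$
\int|G'|\,d\xi\le\hat\lambda_j\big(b,\hat c_i(b)\big)\Big|_{\text{left end}}^{\text{right end}}<\tfrac12 .
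$$
This is impossible, since by \eqref{Gr} the norm $|G|$ goes from $1$ to at most $\frac14+o(1)$.

A compact interval contains finitely many dips. Between two excursions, and outside the dips, we have $r>\rho$, so the outer index is nondecreasing there. Hence each interval of a suitable member of $\Ucal$ contains at most $q$ excursions. This contradicts the cutting principle, because $\liminf r/\rho<1$ and $\limsup r/\rho=\infty$.

{\it Case 2: there are no lower elements.} Now \eqref{claim} means that $r>0$ eventually. Suppose this fails. Since $r=0$ does not hold eventually either, the cutting principle shows that every member of $\Ucal$ contains a compact interval $J$ which contains more than $q$ whole components of $\{r>0\}$, each with $r=0$ at both ends.

We repeat the argument of Case~1 with $\ell=4$ and with $\rho$ equal to a real constant $\eps$. To make it uniform in $\eps$, we append $\eps$ to the parameter $\pi$ and give $(b,\eps)$ the type $\qq$. By \eqref{far} and (A), $(\Theta,4\eps)$ is a chart for this type. The solution is lifted by $\bar a$, with $|G|=r/(4\eps)$, and \eqref{match} holds where $r=4\eps$. The functions $A_j=\Dcal_{\zeta_j}\log r$ do not depend on $\eps$, and they have constant sign near $\qq$.

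All the statements used in Case~1 therefore hold for $\bar b\in U'$ and $0<\eps<\rho'(\bar b)$, with some $U'\in\pp$ and some continuous positive $\rho'$. Choose a member of $\Ucal$ on which $\bar b\in U'$ and $r<\rho_+$. Next choose $J$ in this member. Finally, choose $\eps$ so small that $\eps<\rho'$ on $J$ and that $r$ exceeds $\ell'\eps$ on more than $q$ of the components. Then $J$ contains more than $q$ excursions, which is again impossible. This proves \eqref{claim}.

\medskip
\noindent{\it Step 4. A frame of higher rank.}
By \eqref{claim}, the solution is eventually lifted in the outer chart, and its function $G$ converges. As in \eqref{conv}, $(y-\theta(b))/r$ converges to a vector $\kappa$. It is nonzero because $r$ is comparable to $|y-\theta|$, and we may assume $\kappa_1\ne0$.

Set $r_1=(y_1-\theta_1(b))/\kappa_1$. Then $r_1/r\to1$, so $(b,r_1)$ lies eventually in each member of $\qq$. The change of variables $(a,y_1)\mapsto(a,r_1)$ is bi-Lipschitz on balls of radius $r$. By \eqref{far}, the distance from $(a,y_1)$ to the slice of any thin set is eventually at least a constant multiple of $r$. On the other hand, $y_l-\theta_l-\kappa_lr_1=o(r)$ for $l\ge2$.

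So $(a,y_1)$ defines a frame of rank $k+1$, with center $(\theta_l+\kappa_lr_1)_{l\ge2}$. This contradicts maximality. The case of Step~3 is thus excluded, and \eqref{asym} holds for every center.

\medskip
\noindent{\it Step 5. Centers cannot be improved indefinitely.}
If $\kappa$ is the limit in \eqref{asym}, then $\theta+\rho_\theta\kappa$ is again a center. Thus
\begin{equation}\label{improve}
\text{for every center $\theta$ there is a center $\theta'$ with }\rho_{\theta'}=o(\rho_\theta).
\end{equation}

Call a definable set $Z$ in the variables $(\xi,\pi,g)$ {\sl close} if $\dist(g,Z_{\xi,\pi})=O(\rho_\theta)$ for every center $\theta$. Up to $O(\rho_\theta)$, this distance equals $\dist((a,\theta(b)),Z_{\xi,\pi})$, whose ratio to $\rho_\theta$ has a limit. So if $Z$ is not close, then $\dist(g,Z_{\xi,\pi})/\rho_\theta\to\infty$ for some $\theta$. It follows that a finite union is close only if one of its terms is.

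The whole space is close. Choose a close set $Z$ of least dimension. Sets lying over a thin set of $(\xi,\pi)$ are not close. We decompose $Z$ according to a largest minor of the tangent planes of its slices, and then into cells. We may thus assume that, for another splitting $g=(a^*,y^*)\in\RR^l\times\RR^{N-l}$, the set $Z$ is the graph of an analytic map $\theta^*(\xi,\pi,a^*)$ over an open set $\Omega$, with bounded gradient in $a^*$. Let $\hat g$ be a point nearest to $g$ in the closure of $Z_{\xi,\pi}$.

We check that this splitting is a frame. Let $Y\supset\del\Omega$ be a thin set in the variables $(\xi,\pi,a^*)$. Let $Z'$ be the closure of $Z$, minus the graph over $\Omega\setminus Y$. It has smaller dimension than $Z$, so $\dist(\hat g,Z'_{\xi,\pi})/\rho_\theta\to\infty$ for some $\theta$. In particular, $\hat g$ lies eventually in the graph over $\Omega\setminus Y$.

Take a shortest segment from the projection of $\hat g$ to $Y_{\xi,\pi}$. Its lift to the graph has comparable length and ends in $Z'$. Hence $d_Y(\xi,\pi,a^*)/\rho_\theta\to\infty$, while $y^*-\theta^*=O(|g-\hat g|)=O(\rho_\theta)$. We have a frame of rank $l$, and therefore $l\le k$.

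Consequently, in the original splitting, $Z$ is near $\pp$ a finite union of graphs $y=\phi_i(b)$. We can write $\hat g=(\hat a,\phi_i(\xi,\pi,\hat a))$ with $|\hat a-a|$ negligible. At least one index $i$ occurs at some points of every member of $\Ucal$. At these points $(\phi_i-\theta)(\xi,\pi,\hat a)=O(\rho_\theta)$, for every center $\theta$. Since $|\phi_i-\theta|/\rho_\theta$ has a limit, we conclude that $\phi_i-\theta=O(\rho_\theta)$ in $K$.

Hence $\phi_i$ is a center, and $\rho_{\phi_i}=O(\rho_\theta)$ for every center $\theta$. This contradicts \eqref{improve}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
By Theorem~\ref{nonosc}, we have $g=\Theta(b)=(a,\theta(b))$ eventually. Since $u=g'$, the solution lies almost everywhere in
$$
\mathcal G_b=\big\{u\in\Kcal:\ g(\xi,u)=\Theta(b),\ \ u-\Theta_0\in\operatorname{span}(\Theta_1,\dots,\Theta_k)\big\}.
$$
By \eqref{contact}, $h$ is constant along differentiable curves in $\mathcal G_b$. So it takes finitely many values on $\mathcal G_b$, given by elements $h_1<\dots<h_n$ of $K$.

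Along a section with $h=h_j$, the identity \eqref{contact} gives $u\cdot\Theta_i=\del_ih_j$ for $1\le i\le k$. Together with the definition of $\mathcal G_b$, these relations determine $u$. Thus, near $\pp$, the set $\mathcal G_b\cap\{h=h_j\}$ is a single point $u^j(b)$, with $u^j\in K^N$.

Along the solution, $h$ is nondecreasing, while the functions $h_j(b)$ are continuous and distinct. Hence $j$ is nondecreasing, and so it is eventually constant. Then $u=u^j(b)$ almost everywhere, and $a$ solves the analytic differential equation $a'=\zeta(b)$, where $\zeta$ consists of the first $k$ components of $u^j$. So $u$ is analytic.

Finally, each component of $u'=(\Dcal_\zeta u^j)(b)$ is eventually positive, eventually negative, or eventually zero. We have found an elementary member of $\Ucal$, which is the required contradiction.
\end{proof}

\section{Elastodynamics and further consequences}

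We turn to the system \eqref{elast}. The stored energy $\psi$ need not be convex, so elliptic regions and phase boundaries are allowed.

\begin{theorem}[Finite number of waves in elastodynamics]\label{thmelast}
Let $\psi$ be real-analytic near a compact set $\Kcal\subset\RR^N$. There is an integer $M'$ such that, for every wave fan $(v,w)$ of \eqref{elast} with $w\in\Kcal$, at most $M'$ points divide the $x/t$-axis into intervals on which $(v,w)$ is either constant or an analytic rarefaction wave with monotone components.
\end{theorem}

This applies, for instance, to anisotropic solids and to isothermal van der Waals fluids. It also applies to barotropic ideal magnetohydrodynamics in Lagrangian coordinates with normal field $B_1\ne0$. In that case $\psi=E(w_1)+B_1^2(w_2^2+w_3^2)/(2w_1)$, with $w_1>0$ and $E$ the analytic internal energy.

\begin{proof}
We eliminate the velocity and treat the two sides of $x=0$ separately, as Joseph and LeFloch \cite{JL} did for viscous profiles with $N=1$. Set $s=x/t$, $\sigma=D\psi(w)$, and $H=\frac12|v|^2+\psi(w)$. The functions $A=sw+v$ and $B=sv+\sigma$ are Lipschitz, and \eqref{elast} becomes
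$$
A'=w,\qquad B'=v,\qquad (sH+v\cdot\sigma)'\ge H .
$$
Let $g=g(s^2,w)$ and $h=h(s^2,w)$. Then $g=sA-B$, so $g'=2sw$. Direct expansion gives
\begin{gather*}
sH+v\cdot\sigma=sh+A\cdot B-\tfrac12s|A|^2,\\
\big(A\cdot B-\tfrac12s|A|^2\big)'=w\cdot\sigma+\tfrac12|v|^2-\tfrac32s^2|w|^2 .
\end{gather*}
The entropy inequality is therefore equivalent to $sh'\ge s^2|w|^2$.

In the variable $\xi=s^2$, on either half-line, these two relations are exactly \eqref{ode} with $u=w$. We apply Theorem~\ref{main} on each half-line, and recover $v$ from $v'=-sw'$. This gives $M'=2M+1$.
\end{proof}

\begin{theorem}[Polynomial fluxes]
If $\psi$ is a polynomial of degree at most $d$, then the number of waves in any wave fan of \eqref{sym} or \eqref{elast} is bounded by a constant that depends only on $N$ and $d$.
\end{theorem}

\begin{proof}
Let $u$ be an entropy solution with $|u|\le R$. For $L>0$, the function $\xi\mapsto u(L\xi)/R$ is an entropy solution for the polynomial $\psi(R\,\cdot)/(LR^2)$. If $L$ is large, the coefficients of this polynomial lie in $[-1,1]$. We apply Theorem~\ref{main}, with $\Kcal$ the closed unit ball and $\Pi$ this cube of coefficients. The system \eqref{elast} reduces to this case by the proof of Theorem~\ref{thmelast}.
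\end{proof}

\begin{remark}
Neither the entropy inequality nor analyticity can be dropped, even for $N=1$. For Burgers' equation, any bounded increasing sequence of states, joined by jumps at their Rankine--Hugoniot speeds, gives a self-similar weak solution with infinitely many jumps. For the second point, take a convex flux of class $C^\infty$ whose second derivative vanishes on infinitely many disjoint intervals in a bounded range and is positive between them. An increasing Riemann solution across that range satisfies the entropy inequality and contains infinitely many contact discontinuities.
\end{remark}

\end{document}
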